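\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[The invariant tori of the rigid body]{The Manakov Integrable System and the Invariant Tori of the $n$-Dimensional Rigid Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfand-Zeitlin system on $\fso(n)$ is a limit of Manakov's integrable system, which governs the free rigid body in $\R^{n}$. For every $n$ and every asymmetric body, we determine the image of the moment map of Manakov's system and classify the orbits of its flows in all fibres. The orbits of largest dimension in a fibre correspond bijectively to the classes in a relative mod $2$ cohomology group of the real spectral curve. In particular, a generic fibre consists of $2^{\lfloor n/2\rfloor+k}$ Liouville tori, where $k$ is the number of ovals of that curve in a half-plane. Almost every motion of the body is dense in its torus, so Manakov's integrals and $\lfloor n/2\rfloor+k$ signs form a complete set of conserved quantities. As the body varies, $k$ takes exactly the values from $0$ to $\lfloor (n-2)^{2}/4\rfloor$.
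\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\fso(n)$, $n\geq 3$, be the Lie algebra of real skew-symmetric matrices. Its rank is $m=\lfloor n/2\rfloor$, and its regular adjoint orbits have dimension $2d$, where $d=\lfloor (n-1)^{2}/4\rfloor$. Fix $a=\mathrm{diag}(a_{1},\dots,a_{n})$ with $a_{1}<\dots<a_{n}$. For $x\in\fso(n)$ put
\begin{equation}\label{eq:P}
P_{x}(\mu,\tau)=\det(\mu-a-\tau x).
\end{equation}
The coefficients of $P_{x}$ are Manakov's integrals. They form a completely integrable system (\cite{Man}, \cite{MF}), and their flows define an action of a vector group $A$ on $\fso(n)$. For each real diagonal matrix $b$, one of these flows is the Euler equation
\begin{equation}\label{eq:euler}
\dot{x}=[x,\omega],\qquad \omega_{ij}=\frac{b_{i}-b_{j}}{a_{i}-a_{j}}\,x_{ij}\quad (i\neq j),\qquad \omega_{ii}=0.
\end{equation}
The free rigid body with mass tensor $J$ is the case $a=J^{2}$, $b=J$.

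The Gelfand-Zeitlin system is a degeneration of this one. If $a_{k}=\epsilon^{-2k}$ and $\rho=\epsilon^{-2i-1}$, then
$$
\lim_{\epsilon\to 0}\frac{P_{x}(\rho\mu,\rho\tau)}{\rho^{i}\prod_{k>i}(-a_{k})}=\det(\mu-\tau x_{i}),
$$
where $x_{i}$ is the upper left $i\times i$ corner of $x$. Following the work of Kostant and Wallach on $\fgl(n,\C)$ \cite{KW}, Colarusso showed that a generic fibre of the Gelfand-Zeitlin moment map on $\fso(n,\C)$ is a single orbit of the flows \cite{Col2}. For $\fgl(n,\C)$ he also counted the orbits of maximal dimension in every fibre, and found a power of $2$ \cite{Col1}. Colarusso and Evens later determined the image of the moment map for $\fso(n,\C)$ \cite{CE}.

In this paper we answer the same questions for the rigid body itself: which values the integrals take, how many invariant tori each level contains, and how to tell these tori apart. The case $n=3$ is classical. The case $n=4$ was analysed by Oshemkov \cite{Os}; see also \cite{Au} and \cite{SZ}. For general $n$, the critical points of the moment map are described in \cite{BO} and the stability of stationary rotations in \cite{Iz}. As far as we know, neither the image of the moment map nor the number of tori had been determined for $n\geq 5$.

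We now state the results. Call $P\in\R[\mu,\tau]$ \emph{admissible} if it has total degree $n$, is even in $\tau$, satisfies $P(\mu,0)=\prod(\mu-a_{i})$, and $P(\mu,it)$ has only real roots for each $t\in\R$. Write $\fso(n)_{P}=\{x\,|\,P_{x}=P\}$.

\begin{thm}\label{thm:image}
The fibre $\fso(n)_{P}$ is non-empty if and only if $P$ is admissible.
\end{thm}

Thus imaginary values of $\tau$ control the image. The fibres are controlled by real values of $\tau$. Let
$$
R_{P}=\{(\mu,\tau)\in\R^{2}\,|\,\tau\geq 0,\ P(\mu,\tau)=0\},\qquad D=\{p_{1},\dots,p_{n}\},\quad p_{i}=(a_{i},0).
$$
We call $x$ \emph{cyclic} if all eigenspaces of $a+\tau x$ are lines whenever $\mathrm{Re}\,\tau>0$. For cyclic $x\in\fso(n)_{P}$, the lines $\ker(\mu-a-\tau x)\subset\R^{n}$ form a real line bundle on $R_{P}$. It is oriented at $p_{i}$ by the basis vector $e_{i}$, so it has a relative Stiefel-Whitney class
$$
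w(x)\in H^{1}(R_{P},D;\Z/2).
$$

\begin{thm}\label{thm:orbits}
Let $P$ be admissible. An element of $\fso(n)_{P}$ is cyclic if and only if its $A$-orbit has the largest dimension occurring in $\fso(n)_{P}$. These orbits are the connected components of the set of cyclic elements of $\fso(n)_{P}$, and $w$ maps the set of them bijectively onto $H^{1}(R_{P},D;\Z/2)$.
\end{thm}

No smoothness is assumed in Theorem \ref{thm:orbits}. The orbits of smaller dimension are classified in Theorem \ref{thm:all}.

Let $\fso(n)_{\Omega}$ be the set of $x$ for which the complex projective curve defined by $P_{x}$ is smooth. This set is Zariski open and dense. For $x\in\fso(n)_{\Omega}$, the curve $R_{P_{x}}$ consists of $m$ arcs that join the points $p_{i}$ in pairs, one ray if $n$ is odd, and some number $k(x)$ of ovals. The class $w(x)$ is then a list of signs. On an oval it records whether an eigenvector returns to itself or to its negative. On an arc from $p_{i}$ to $p_{j}$ it records whether $e_{i}$ is carried to $e_{j}$ or to $-e_{j}$.

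\begin{thm}\label{thm:generic}
\begin{enumerate}
\item[(a)] For $x\in\fso(n)_{\Omega}$, the fibre through $x$ consists of $2^{m+k(x)}$ tori of dimension $d$, one for each value of $w$. If $n$ is even, half of them lie on the adjoint orbit of $x$. If $n$ is odd, all of them do.
\item[(b)] Let $s=\mathrm{diag}(s_{1},\dots,s_{n})$ with $s_{i}=\pm1$. For $x\in\fso(n)_{\Omega}$, the elements $x$ and $sxs$ lie on the same torus if and only if $s_{i}=s_{j}$ whenever an arc joins $p_{i}$ to $p_{j}$.
\item[(c)] Suppose that $b$ is not a linear combination of $1$ and $a$, as is the case for the rigid body. For almost every $x$, the closure of the trajectory of \eqref{eq:euler} through $x$ is $\{y\,|\,P_{y}=P_{x},\ w(y)=w(x)\}$.
\end{enumerate}
\end{thm}

Parts (b) and (c) say which reversals of the principal axes a generic motion will come arbitrarily close to performing. They extend the tennis racket phenomenon to all dimensions. Our last theorem shows what actually occurs.

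\begin{thm}\label{thm:occur}
\begin{enumerate}
\item[(a)] For every $a$, each pairing of the $p_{i}$ that can be drawn in the half-plane with $m$ disjoint arcs, and a disjoint ray if $n$ is odd, occurs for some $x\in\fso(n)_{\Omega}$.
\item[(b)] As $a$ and $x\in\fso(n)_{\Omega}$ vary, $k(x)$ takes exactly the values $0,1,\dots,\lfloor (n-2)^{2}/4\rfloor$. Hence the largest number of tori that such a fibre can have on one adjoint orbit is $2^{d}$.
\end{enumerate}
\end{thm}

Several of our tools are classical. Solving Lax equations by factorization and linearizing them on a Jacobian go back to \cite{RS} and \cite{AvM}, and Haine studied the Prym varieties for $n=4$ \cite{Ha}. The use of real Jacobians to count tori is developed in Audin's book \cite{Au}. Components of real Jacobians and Prym varieties of smooth curves are treated in \cite{GH} and \cite{Na}. Theorem \ref{thm:image} is a skew-symmetric counterpart of the determinantal representations of Dubrovin \cite{Du} and of Helton and Vinnikov \cite{HV}. We work with only half of the spectral curve. That half is Stein, so its line bundles are classified by topology even when it is singular or reducible.

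Section \ref{s:system} identifies $A$-orbits with similarity classes of matrix functions on a disc and proves Theorem \ref{thm:image}. Section \ref{s:fibres} classifies these classes and proves Theorem \ref{thm:orbits}. Section \ref{s:generic} deals with generic elements.

\section{The Manakov Integrable System}\label{s:system}

\subsection{The group $A$}

For a polynomial $f$ on $\fso(n)$, define $\nabla f(x)\in\fso(n)$ by $df_{x}(y)=\mathrm{tr}(\nabla f(x)\,y)$. Its Hamiltonian vector field for the Lie-Poisson structure is $[x,\nabla f(x)]$. Let $A$ be the real vector space spanned by the coefficients of the powers of $\tau$ in $\mathrm{tr}(a+\tau x)^{j}$, $1\leq j\leq n$. It generates the same algebra as the coefficients of $P_{x}$. By \cite{Man} and \cite{MF}, this algebra is Poisson commutative, the Hamiltonian of \eqref{eq:euler} lies in $A$, and the $d+m$ coefficients of $\mu^{i}\tau^{2j}$ in $P_{x}$ with $j\geq1$ and $i+2j\leq n$ are algebraically independent.

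Adjoint orbits are compact, so the flows are complete. The additive group $A$ acts on $\fso(n)$ by time-one flows and preserves each $\fso(n)_{P}$. Its orbits are isotropic in adjoint orbits, so they have dimension at most $d$.

\subsection{Matrix functions on the disc}

Let $\Delta$ be the closed unit disc. A function is holomorphic on $\Delta$ if it is holomorphic on a neighbourhood of $\Delta$. A scalar or matrix function $M$ is \emph{real} if $M(\bar{z})=\overline{M(z)}$. The ring $\cO_{\R}$ of real holomorphic functions on $\Delta$ is a principal ideal domain, since each of its elements is a real polynomial times a unit. For $M$ defined on or near the unit circle, let $M^{*}(z)$ be the conjugate transpose of $M(1/\bar{z})$.

The substitution $z=(1-\tau)/(1+\tau)$ takes the right half-plane to the disc. Put
$$
L_{x}(z)=\frac{a+\tau x}{1+\tau}=\frac{1+z}{2}\,a+\frac{1-z}{2}\,x .
$$
Then $L_{x}$ is real, $L_{x}(1)=a$, $L_{x}(-1)=x$, and $L_{x}^{*}=z^{-1}L_{x}$.

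\begin{lem}\label{l:reflect}
Let $K$ be a real holomorphic matrix on $\Delta$ with $K^{*}=z^{-1}K$. Then $K$ has degree at most one in $z$, and $K(-1)\in\fso(n)$.
\end{lem}

\begin{proof}
If $K=\sum_{k\geq0}K_{k}z^{k}$, then $\sum K_{k}^{T}z^{-k}=\sum K_{k}z^{k-1}$. Hence $K=K_{0}+zK_{0}^{T}$.
\end{proof}

We need the following form of the Wiener-Masani factorization theorem.

\begin{thm}\label{thm:WM}
Let $h$ be a real, real-analytic, positive definite Hermitian matrix function on the circle. There is a unique holomorphic $g:\Delta\to GL(n,\C)$ with $g^{*}g=h$ and $g(1)=h(1)^{1/2}$. This $g$ is real.
\end{thm}

Indeed, by \cite{WM} or \cite[Theorem 8.1.1]{PS}, there is an invertible factor $g$ that is holomorphic in the open disc and smooth up to the boundary. It is unique up to a constant unitary matrix on the left. The formula $g=(g^{*})^{-1}h$ continues it across the circle, and uniqueness shows that the normalized $g$ is real.

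Let $P$ be admissible, and put
$$
p(\nu,z)=\Bigl(\frac{1+z}{2}\Bigr)^{n}P\Bigl(\frac{2\nu}{1+z},\frac{1-z}{1+z}\Bigr).
$$
This is a polynomial, monic in $\nu$, and it equals $\det(\nu-L_{x}(z))$ if $P=P_{x}$. Its roots are distinct at $z=1$, hence for all but finitely many $z$. The next lemma is a version of Rellich's theorem.

\begin{lem}\label{l:rellich}
Near each point of the circle, the roots of $p$ are holomorphic functions $\nu_{1},\dots,\nu_{n}$, and $\bar{\nu}_{j}=z^{-1}\nu_{j}$ on the circle. If $x\in\fso(n)_{P}$, then $L_{x}$ is holomorphically similar to $\mathrm{diag}(\nu_{1},\dots,\nu_{n})$ near that point.
\end{lem}

\begin{proof}
Let $z=e^{i\theta}$. By admissibility and continuity, $e^{-i\theta/2}\nu$ is real for every root $\nu$ and every real $\theta$. A Puiseux series all of whose determinations are real on both sides of its centre has only integer exponents. This proves the first claim. The eigenprojections of $L_{x}$ are therefore meromorphic. On the circle $L_{x}$ is normal, so they are bounded there and have no poles.
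\end{proof}

\begin{dfn}
A \emph{framed matrix} for $P$ is a real holomorphic matrix $L$ on $\Delta$ with characteristic polynomial $p$ and $L(1)=a$, which is holomorphically diagonalizable near each point of the circle. Let $\cG$ be the group of real holomorphic maps $g:\Delta\to GL(n,\C)$ such that $g(1)$ is diagonal with positive entries.
\end{dfn}

The group $\cG$ acts on framed matrices by conjugation. For $x\in\fso(n)_{P}$, let $\cZ_{x}$ be the sheaf of holomorphic matrices that commute with $L_{x}$. It is the kernel of a map of vector bundles on a smooth curve, so it is a subbundle of the bundle of all matrices. It is commutative of rank $n$. It contains $\cO[L_{x}]$, and the two agree outside a finite set.

\subsection{$A$-orbits as similarity classes}

\begin{thm}\label{thm:dress}
Let $P$ be admissible. The map $x\mapsto L_{x}$ induces a bijection from the $A$-orbits in $\fso(n)_{P}$ to the $\cG$-conjugacy classes of framed matrices for $P$.
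\end{thm}

We first describe the tangent space to an orbit. Fix $x$ and write $L=L_{x}$. Let $E$ be the space of real, real-analytic, Hermitian matrix functions $\xi=\sum\xi_{k}z^{k}$ on the circle that commute with $L$. The matrix $\xi(1)$ is diagonal. There is a unique real holomorphic $\xi_{+}$ on $\Delta$ with
$$
\xi=\xi_{+}+\xi_{+}^{*},\qquad \xi_{+}(1)=\xi(1)/2 .
$$
The matrix $K=[\xi_{+},L]$ satisfies $K(1)=0$ and $K^{*}=z^{-1}[L,\xi-\xi_{+}]=z^{-1}K$. By Lemma \ref{l:reflect},
\begin{equation}\label{eq:delta}
[\xi_{+},L]=\frac{1-z}{2}\,\delta(\xi),\qquad \delta(\xi)=[\xi_{+}(-1),x]\in\fso(n).
\end{equation}
Let $E^{0}\subset E$ be spanned by the elements $M+M^{*}=(z^{-l}+z^{l-j})L^{j}$, where $M=z^{-l}L^{j}$, $0\leq j<n$ and $l\in\Z$. A linear combination of these expressions makes sense for every $x$, so it defines a vector field $\delta(\xi)$ on $\fso(n)$.

\begin{lem}\label{l:tangent}
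\begin{enumerate}
\item[(a)] The vector fields defined in this way are exactly the Hamiltonian vector fields of the elements of $A$.
\item[(b)] The kernel of $\delta$ on $E$ consists of the sums $f+f^{*}$, where $f$ is a real section of $\cZ_{x}$ over $\Delta$.
\item[(c)] $E=E^{0}+\ker\delta$. Hence $T_{x}(A\cdot x)\simeq E/\ker\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $N_{j,l}$ be the coefficient of $z^{l}$ in $L^{j}$, and let $S_{j,l}=N_{j,l}-N_{j,l}^{T}$. The coefficient of $z^{l}$ in $\mathrm{tr}\,L^{j+1}$ has gradient $\frac{j+1}{4}(S_{j,l}-S_{j,l-1})$. These coefficients span $A$, so the gradients of the elements of $A$ are the linear combinations of the $S_{j,l}$.

The symmetric part of $\xi_{+}(-1)$ is $\xi(-1)/2$, which commutes with $x$. Also $\xi_{+}(-1)=\xi_{+}(1)-2\sum\xi_{k}$, summed over odd $k>0$. Therefore
$$
\delta(\xi)=\Bigl[x,\sum_{k>0\text{ odd}}(\xi_{k}-\xi_{k}^{T})\Bigr].
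$$
For $\xi=M+M^{*}$ as above, the sum is $Y_{j,l}=\sum_{k\text{ odd}}\mathrm{sgn}(k)\,S_{j,k+l}$. Since $Y_{j,l-1}-Y_{j,l+1}=2S_{j,l}$, the $Y_{j,l}$ and the $S_{j,l}$ have the same span.

(b) If $\delta(\xi)=0$, take $f=\xi_{+}$ and use \eqref{eq:delta}. Conversely, if $f$ is a real section of $\cZ_{x}$, then $f(1)$ is diagonal, so $(f+f^{*})_{+}=f$.

(c) An element $\xi\in E$ extends to a section of $\cZ_{x}$ near the circle. The quotient $\cZ_{x}/\cO[L]$ has finite support. By interpolation there is a section $f$ of $\cZ_{x}$ over $\Delta$ such that $M=\xi/2-f$ lies in $\cO[L]$ at every point of the circle. Averaging $f$ with its conjugate makes it real. Then $M=\sum_{j<n}c_{j}(z)L^{j}$, where the $c_{j}$ are real and holomorphic near the circle, and $\delta(\xi)=\delta(M+M^{*})$ by (b). Truncating the Laurent series of the $c_{j}$ shows that $\delta(\xi)$ lies in the closure of $\delta(E^{0})$. That space is finite dimensional, hence closed.
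\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dress}]
Let $x(t)$ be the integral curve through $x$ of a vector field as in Lemma \ref{l:tangent}(a). Let $\xi(t)$ be the value of the corresponding expression at $x(t)$, and let $\xi=\xi(0)$. Solve $\dot{g}_{t}=\xi(t)_{+}\,g_{t}$ with $g_{0}=1$. By \eqref{eq:delta}, $L_{x(t)}=g_{t}Lg_{t}^{-1}$, and so $\xi(t)=g_{t}\xi g_{t}^{-1}$. Hence
$$
\frac{d}{dt}(g_{t}^{*}g_{t})=g_{t}^{*}\xi(t)g_{t}=g_{t}^{*}g_{t}\,\xi .
$$
Thus $g_{t}^{*}g_{t}=e^{t\xi}$, and clearly $g_{t}(1)=e^{t\xi(1)/2}$. In particular $g_{t}\in\cG$, so the map in the theorem is well defined.

To prove injectivity, suppose $L_{y}=gLg^{-1}$ with $g\in\cG$. The relations $L^{*}=z^{-1}L$ and $L_{y}^{*}=z^{-1}L_{y}$ show that $g^{*}g$ commutes with $L$. So $\log(g^{*}g)\in E$. By Lemma \ref{l:tangent}, $\log(g^{*}g)=\xi+f+f^{*}$, where $\xi\in E^{0}$ and $f$ is a real section of $\cZ_{x}$. The three summands commute. Let $x(t)$ and $g_{t}$ be attached to $\xi$ as above. Then
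$$
(g_{1}e^{f})^{*}(g_{1}e^{f})=e^{f^{*}}e^{\xi}e^{f}=g^{*}g .
$$
Both $g_{1}e^{f}$ and $g$ lie in $\cG$, so they are equal by Theorem \ref{thm:WM}. Hence $L_{y}=g_{1}Lg_{1}^{-1}$, and $y=x(1)\in A\cdot x$.

To prove surjectivity, let $L$ be any framed matrix, with local eigenprojections $\Pi_{j}$ along the circle. The function $h=\sum\Pi_{j}^{*}\Pi_{j}$ does not depend on their ordering. It satisfies the hypotheses of Theorem \ref{thm:WM}, and $h(1)=1$. By Lemma \ref{l:rellich},
$$
L^{*}h=\sum\bar{\nu}_{j}\Pi_{j}^{*}\Pi_{j}=z^{-1}hL .
$$
Write $h=g^{*}g$ with $g(1)=1$. Then $K=gLg^{-1}$ satisfies $K^{*}=z^{-1}K$ and $K(1)=a$. By Lemma \ref{l:reflect}, $K=L_{x}$ for some $x\in\fso(n)_{P}$.
\end{proof}

\subsection{The image of the moment map}

The polynomial $P_{x}$ is even in $\tau$ by transposition, and $a+itx$ is Hermitian for real $t$. So $P_{x}$ is admissible. The converse, and with it Theorem \ref{thm:image}, is the case $F=\emptyset$ of the next proposition.

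\begin{prop}\label{p:exist}
Let $P$ be admissible, and let $F$ be a finite subset of the open disc that is stable under conjugation. Let a real holomorphic matrix with characteristic polynomial $p$ be given near $F$. Then there is $x\in\fso(n)_{P}$ such that $L_{x}$ is holomorphically similar to the given matrix near $F$ and has one-dimensional eigenspaces at all other points of the open disc. In particular, $\fso(n)_{P}$ contains cyclic elements.
\end{prop}

\begin{proof}
The sheaf $\mathcal{M}=\cO[\nu]/(p)$ is free of rank $n$, and $\nu$ acts on it by the companion matrix. Since $p$ has no repeated factor, the given matrix is similar to the companion matrix by a real meromorphic matrix near $F$. At each point of $F$ it therefore defines a $\nu$-stable lattice in the meromorphic stalk of $\mathcal{M}$. At a point of the circle, take the lattice of elements whose values at $\nu_{1},\dots,\nu_{n}$ are all holomorphic. At all other points take the stalk of $\mathcal{M}$. These choices are compatible with conjugation, and they differ from $\mathcal{M}$ at only finitely many points.

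Consider the $\cO_{\R}$-module of real meromorphic sections that lie in all these lattices. For some non-zero real polynomial $q$, it lies between $q\,\cO_{\R}^{n}$ and $q^{-1}\cO_{\R}^{n}$, so it is free of rank $n$. By interpolation, a basis generates each of the lattices. Let $L$ be the matrix of $\nu$ in this basis. After a constant real change of basis, $L(1)=a$. Then $L$ is a framed matrix with the required local behaviour, and Theorem \ref{thm:dress} applies.
\end{proof}

\section{The Action of the Group $A$ on an Arbitrary Fibre}\label{s:fibres}

\subsection{Real line bundles on half of the spectral curve}

The analytic spectrum of $\cZ_{x}$ is a reduced curve, finite over a neighbourhood of $\Delta$. Let $\Sigma_{x}$ be its part over $\Delta$. Holomorphic objects on $\Sigma_{x}$ are understood to extend to a neighbourhood. The curve $\Sigma_{x}$ is a partial normalization of the plane curve $p=0$. By Lemma \ref{l:rellich}, it is smooth and unramified along its boundary. Complex conjugation acts on $\Sigma_{x}$, and we denote the fixed set by $R_{x}$. It contains the $n$ points over $z=1$, which we identify with $D$.

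A holomorphic line bundle on $\Sigma_{x}$ with a compatible conjugation restricts to a real line bundle on $R_{x}$. By a \emph{framed line bundle} we mean such a holomorphic bundle together with orientations of its real fibres over $D$.

\begin{prop}\label{p:pic}
The relative Stiefel-Whitney class is a bijection from the isomorphism classes of framed line bundles on $\Sigma_{x}$ to $H^{1}(R_{x},D;\Z/2)$.
\end{prop}

\begin{proof}
Let $Y$ be the quotient of $\Sigma_{x}$ by conjugation. Let $\cO_{Y}$ be the sheaf on $Y$ of holomorphic functions that commute with conjugation. Let $\cU$ be the sheaf of its units that are positive on $D$, and $\cU^{+}$ the sheaf of those that are positive on $R_{x}$. Framed line bundles are classified by $H^{1}(Y,\cU)$. Taking signs identifies $\cU/\cU^{+}$ with the sheaf $\Z/2$ on $R_{x}\setminus D$, extended by zero. The induced map on $H^{1}$ is the Stiefel-Whitney class. So it suffices to show that $H^{1}(Y,\cU^{+})=H^{2}(Y,\cU^{+})=0$.

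The exponential gives an exact sequence
$$
0\to\cK\to\cO_{Y}\to\cU^{+}\to 1,
$$
where $\cK$ is zero on $R_{x}$ and is locally isomorphic to $\Z$ on $Y\setminus R_{x}$. For $i>0$ we have $H^{i}(\Sigma_{x},\cO)=H^{i}(\Delta,\cZ_{x})=0$, and averaging gives $H^{i}(Y,\cO_{Y})=0$. Hence $H^{i}(Y,\cU^{+})=H^{i+1}_{c}(Y\setminus R_{x},\cK)$. This vanishes for $i=2$, because $Y$ has dimension two.

For $i=1$, we may remove the finitely many singular points without changing $H^{2}_{c}$. What remains is a surface with boundary. By Lefschetz duality, its $H^{2}_{c}$ vanishes if every component has non-empty boundary. Suppose that one does not. Then in the normalization of $\Sigma_{x}$, the complement of the preimage of $R_{x}$ has a component that misses the boundary. The function $\mathrm{Im}\,z$ is harmonic on this component and vanishes on its frontier, so it vanishes identically. This is impossible, because $z$ is an open map.
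\end{proof}

\subsection{Classification of the orbits}

We say that $x,y\in\fso(n)_{P}$ have the same \emph{local type} if $L_{x}$ and $L_{y}$ are holomorphically similar near each point of the open disc. This is automatic at any point where both matrices have one-dimensional eigenspaces. An eigenspace of larger dimension can occur only at a singular point of the curve $p=0$. So the local type consists of data at finitely many points, and Proposition \ref{p:exist} shows that all real choices of these data occur.

\begin{thm}\label{thm:all}
The local type is constant on $A$-orbits. The $A$-orbits in $\fso(n)_{P}$ with the same local type as $x$ are in bijection with $H^{1}(R_{x},D;\Z/2)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:dress}, we must classify up to $\cG$ the framed matrices $L'$ that are locally similar to $L=L_{x}$. Local similarity along the circle holds by definition.

The sheaf $\mathcal{H}$ of holomorphic matrices $g$ with $gL=L'g$ is locally free of rank one over $\cZ_{x}$. So it is a line bundle on $\Sigma_{x}$ with a conjugation. Its fibre at $p_{i}$ is spanned by the matrix unit $E_{ii}$, which gives it a framing. Evaluation identifies $\mathcal{H}\otimes_{\cZ_{x}}\cO^{n}$ with $\cO^{n}$, and carries the action of $L$ to that of $L'$. Therefore two matrices $L'$ are $\cG$-conjugate if and only if their framed line bundles are isomorphic.

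Conversely, let $\mathcal{H}$ be any framed line bundle. Then $\mathcal{H}\otimes_{\cZ_{x}}\cO^{n}$ is a vector bundle on $\Delta$ with a conjugation, and it is locally isomorphic to $\cO^{n}$ as a $\cZ_{x}$-module. Its real sections form a free $\cO_{\R}$-module, so it has a real basis. Choose the basis so that at $z=1$ it consists of the vectors $h_{i}\otimes e_{i}$, with $h_{i}$ positive in the fibre at $p_{i}$. The action of $L$ in this basis is a framed matrix $L'$ whose line bundle is $\mathcal{H}$. Proposition \ref{p:pic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Choose a cyclic $x\in\fso(n)_{P}$ by Proposition \ref{p:exist}, and let $y\in\fso(n)_{P}$. Since $\cZ_{y}$ is a subbundle of the matrices, it equals $\cO[L_{y}]$ at $z$ if and only if $1,L_{y}(z),\dots,L_{y}(z)^{n-1}$ are linearly independent. This says that the eigenspaces of $L_{y}(z)$ are lines. Regard $\cZ_{x}$ and $\cZ_{y}$ as sheaves of meromorphic functions on the curve $p=0$. They agree along the circle by Lemma \ref{l:rellich}. Hence $\cZ_{x}\subset\cZ_{y}$, with equality if and only if $y$ is cyclic. Both sheaves are generated by their real global sections.

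Taking eigenvalues identifies the space $E$, for $x$ and for $y$ alike, with the real-valued, real-analytic functions on $\partial\Sigma_{x}$ that are invariant under conjugation. It takes $f+f^{*}$ to $2\,\mathrm{Re}f$. This function determines the real section $f$. Indeed, if $\mathrm{Re}f$ vanishes on the boundary, then $f$ is an imaginary constant on each component of the normalization. Each component contains a point of $D$, where $f$ is real, so $f=0$. Lemma \ref{l:tangent} now gives $\dim A\cdot y\leq\dim A\cdot x$, with equality if and only if $y$ is cyclic.

The cyclic elements are exactly those of the same local type as $x$. The curve $R_{P}$ is the part of $R_{x}$ over $-1<z\leq1$. The points of $R_{x}$ over $z=-1$ are free ends of intervals, so $H^{1}(R_{x},D;\Z/2)=H^{1}(R_{P},D;\Z/2)$. Let $y$ be cyclic, with line bundle $\mathcal{H}$. A local generator of $\mathcal{H}$ maps the eigenlines of $L_{x}$ isomorphically onto those of $L_{y}$. So the class of $\mathcal{H}$ is $w(y)-w(x)$, and Theorem \ref{thm:all} gives the asserted bijection.

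Finally, $R_{P}$ is semialgebraic, so $w$ is determined by its values on finitely many compact cycles. The eigenlines vary continuously with a cyclic $y$, so $w$ is locally constant. As $A$-orbits are connected, they are the connected components.
\end{proof}

\begin{exam}
Let $n=3$, and let $P$ be the level of a rotation about the middle axis. Then $R_{P}$ is a half-ellipse from $p_{1}$ to $p_{3}$, crossed by a vertical ray from $p_{2}$. The group $H^{1}(R_{P},D;\Z/2)$ has four elements, which are the four separatrices of the Euler top. For the rotation $x$ itself, the two branches are disjoint in $R_{x}$. Theorem \ref{thm:all} then gives two orbits, namely the equilibria $\pm x$.
\end{exam}

\section{The Action of the Group $A$ on Generic Elements}\label{s:generic}

Let $\mathcal{P}$ be the complex affine space of polynomials of degree $n$ that are even in $\tau$ and satisfy $P(\mu,0)=\prod(\mu-a_{i})$. We homogenize with a variable $\lambda$, so that $P$ defines a curve $\Gamma_{P}$ in the projective plane with coordinates $(\mu:\lambda:\tau)$. The involution $\sigma:\tau\mapsto-\tau$ preserves $\Gamma_{P}$. Its fixed points in the plane are the line $\tau=0$ and the point $o=(0:0:1)$.

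Let $U\subset\mathcal{P}$ be the set where $\Gamma_{P}$ is smooth. The only base points of the family are the $p_{i}$ and, for odd $n$, the point $o$. The general member is smooth at these points, so $U\neq\emptyset$ by Bertini's theorem. The map $x\mapsto P_{x}$ is dominant, so $\fso(n)_{\Omega}$ is Zariski open and dense.

\subsection{The number of Liouville tori}

\begin{proof}[Proof of Theorem \ref{thm:generic}(a) and (b)]
Let $x\in\fso(n)_{\Omega}$ and $P=P_{x}$. A point where $\mu-\lambda a-\tau x$ has corank at least two is singular on $\Gamma_{P}$. So $\lambda a+\tau x$ is regular in $\fgl(n,\C)$ for all $(\lambda,\tau)\neq(0,0)$. The same holds for every element of the fibre, so all of them are cyclic.

Bolsinov's criterion \cite{Bol} states that if $x+\lambda a$ is regular for all $\lambda\in\C$, then the coefficients of $\tau^{l}$ in $\mathrm{tr}(a+\tau y)^{j}$, $1\leq l\leq j\leq n$, have independent differentials on $\fgl(n,\C)$ at $y=x$. For even $l$ their gradients at $x$ are skew-symmetric. So $x\mapsto P_{x}$ has rank $d+m$ on $\fso(n)_{\Omega}$. The centralizer of $x$ in $\fso(n)$ has dimension $m$, and therefore $\dim A\cdot x=d$. By Theorem \ref{thm:orbits}, the orbits are the components of the compact fibre. Hence they are $d$-dimensional tori.

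The curve $R_{P}$ is a one-dimensional manifold with boundary $D$. The only possible real eigenvalue of $x$ is $0$, so the only possible real point of $\Gamma_{P}$ at infinity is $o$. The kernel of $x$ has dimension at most one, and this dimension has the parity of $n$. Thus $R_{P}$ is compact for even $n$ and has one end for odd $n$. It consists of $m$ arcs, $n-2m$ rays and $k(x)$ ovals, so $H^{1}(R_{P},D;\Z/2)$ has dimension $m+k(x)$. The fibre lies in one $O(n)$-orbit. For odd $n$ this is one adjoint orbit. For even $n$ it is two adjoint orbits, distinguished by the Pfaffian, and a diagonal reflection exchanges the two halves of the fibre. This proves (a).

The matrix $s$ carries the eigenlines of $a+\tau x$ to those of $a+\tau sxs$, and it multiplies $e_{i}$ by $s_{i}$. So it preserves the sign on each oval, and it multiplies the sign on an arc from $p_{i}$ to $p_{j}$ by $s_{i}s_{j}$. This proves (b).
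\end{proof}

For $n=4$ we obtain two or four tori on each adjoint orbit, in agreement with \cite{Os}.

\subsection{Density of the trajectories}

For $P\in U$, the holomorphic differentials on $\Gamma_{P}$ are $q(\mu,\tau)\,d\tau/\partial_{\mu}P$ with $\deg q\leq n-3$. Such a differential is $\sigma$-anti-invariant exactly when $q$ is even in $\tau$. The anti-invariant differentials therefore form a space $\Omega^{-}$ of dimension $d$. The anti-invariant part $H$ of $H_{1}(\Gamma_{P},\C)$ is a symplectic space of dimension $2d$.

\begin{lem}\label{l:monodromy}
For $n\geq4$, the monodromy group of the family over $U$ is Zariski dense in $Sp(H)$.
\end{lem}

\begin{proof}
No member of the family is singular on $\tau=0$. In the chart $\tau=1$, the involution is $(\mu,\lambda)\mapsto-(\mu,\lambda)$. The curves are given by $\prod(\mu-\lambda a_{i})+q(\mu,\lambda)=0$, where $q$ is any polynomial of degree at most $n-2$ with the parity of $n$. Since $n\geq4$, the linear system spanned by these equations embeds $X=(\C^{2}\setminus0)/\pm1$ in projective space.

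The members that are singular on $X$ are parametrized by part of the dual variety of $X$, which is irreducible. If this part is a hypersurface, then by biduality its general member has exactly one singular point on $X$, a node. The members singular at $o$ have codimension two for odd $n$. For even $n$ they form the hyperplane $q(0,0)=0$. The general member of this hyperplane has a node at $o$ and is smooth elsewhere, by Bertini's theorem.

The group $\pi_{1}(U)$ is generated by loops around these hypersurfaces. The vanishing cycle at $o$ is $\sigma$-invariant, since $\sigma$ rotates the vanishing annulus. So the corresponding loops act trivially on $H$. A loop around the dual variety acts by the Dehn twists in two disjoint cycles $\gamma$ and $\sigma\gamma$. On $H$ this is the transvection
$$
\alpha\mapsto\alpha\pm\langle\alpha,\gamma\rangle(\gamma-\sigma\gamma).
$$
Thus the monodromy group on $H$ is generated by one conjugacy class of transvections.

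The total space of the family is birational to an affine space bundle over the plane. So a smooth compactification of it has $H^{1}=0$. By the global invariant cycle theorem \cite[4.1.1]{D1}, $H$ has no non-zero invariant vector. Hence the directions of the transvections span $H$. A non-zero invariant subspace pairs non-trivially with one of these directions. It then contains that direction, and so all of them. Thus $H$ is irreducible. The Lie algebra of the Zariski closure contains the logarithms of the transvections. By \cite[Lemme 5.11]{D2}, a subalgebra of $\mathfrak{sp}(H)$ that is generated by such elements and acts irreducibly is all of $\mathfrak{sp}(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}(c)]
For $x\in\fso(n)_{\Omega}$, the eigenlines form a holomorphic line bundle on $\Gamma_{P}$. This defines a smooth map from $A\cdot x$ to $\mathrm{Pic}(\Gamma_{P})$. We recall why it linearizes \eqref{eq:euler} (\cite{AvM}, \cite{RS}). The equation has the Lax form
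$$
\frac{d}{dt}(a+\tau x)=[a+\tau x,\ \omega+b/\tau].
$$
Solutions of $\dot{\psi}=-(\omega+b/\tau)\psi$ identify the eigenlines at different times away from $\tau=0$. Near $p_{i}$, this identification is $e^{-tb_{i}/\tau}$ times a holomorphic isomorphism. So the line bundle moves with constant velocity $\pm v$, where
$$
v(\eta)=\sum_{i}b_{i}\,\mathrm{Res}_{p_{i}}(\eta/\tau)=\sum_{i}\frac{b_{i}\,q(a_{i},0)}{\prod_{j\neq i}(a_{i}-a_{j})},\qquad \eta=\frac{q\,d\tau}{\partial_{\mu}P}.
$$
The functional $v$ kills the invariant differentials, so it lies in $(\Omega^{-})^{*}$. Since $q(\mu,0)$ is an arbitrary polynomial of degree at most $n-3$, we have $v=0$ only if $b$ is a combination of $1$ and $a$. So $v\neq0$.

Let $\pi:H\to(\Omega^{-})^{*}$ be the period map. It is surjective with Lagrangian kernel. For independent integral classes $\gamma_{1},\dots,\gamma_{d-1}\in H$, consider
\begin{equation}\label{eq:theta}
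v\wedge\pi(\gamma_{1})\wedge\dots\wedge\pi(\gamma_{d-1}).
\end{equation}
This is a holomorphic function on the universal cover of $U$. We claim that it is not identically zero. For $n=3$ this just says $v\neq0$. Let $n\geq4$ and suppose that it vanishes. At a fixed $P$, it then vanishes for all monodromy translates of $W=\mathrm{span}(\gamma_{i})$. By Lemma \ref{l:monodromy}, no $Sp(H)$-translate of $W$ is complementary to $\pi^{-1}(\C v)$. Now $W$ meets some Lagrangian subspace trivially, so it has a coisotropic complement of dimension $d+1$. The space $\pi^{-1}(\C v)$ is also coisotropic of dimension $d+1$, and $Sp(H)$ is transitive on such subspaces. This contradiction proves the claim.

There are countably many functions \eqref{eq:theta}. So for almost every real $P\in U$, none of them vanishes. The same holds for $P_{x}$ for almost every $x$, because $x\mapsto P_{x}$ is a submersion on $\fso(n)_{\Omega}$. For such $x$, the vector $v$ is not in the span of fewer than $d$ anti-invariant periods. Hence the closure of $\R v$ in the Prym variety has real dimension at least $d$. The closure of the trajectory of $x$ is a subtorus of $A\cdot x$, and it maps smoothly onto a translate of that closure. So it has dimension $d$ and equals $A\cdot x$. Part (a) identifies this torus.
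\end{proof}

\subsection{The real curves that occur}

Give $\mu$ weight $1$ and $u$ weight $2$. Let $\mathcal{Q}_{n}$ be the set of real polynomials $Q(\mu,u)$ of weighted degree $n$ with the following two properties. The curve $Q=0$ is smooth in $\C^{2}$, and the top weight part of $Q$ is a non-zero multiple of $\mu^{n-2m}\prod_{j=1}^{m}(u-\kappa_{j}\mu^{2})$ with distinct real $\kappa_{j}$.

\begin{prop}\label{p:universal}
For each $Q\in\mathcal{Q}_{n}$ there are $a$ and $x\in\fso(n)_{\Omega}$, and a homeomorphism from the half-plane $\tau>0$ onto $\R^{2}$, that carries $R_{P_{x}}\setminus D$ onto the real curve $Q=0$.
\end{prop}

\begin{proof}
Replace $u$ by $u-C\mu^{2}$ with $C$ large, and rescale $Q$. The top part becomes $Q_{n}=\mu^{n-2m}\prod(\mu^{2}-c_{j}u)$, with distinct $c_{j}>0$. There is $u_{0}$ such that $Q(\mu,u)$ has $n$ simple real roots for all $u\geq u_{0}$. Put
$$
P(\mu,\tau)=Q(\mu,u_{0}-\tau^{2}),
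$$
and let the $a_{i}$ be the roots of $Q(\mu,u_{0})$. Then $P$ is admissible, so $P=P_{x}$ by Theorem \ref{thm:image}. The affine part of $\Gamma_{P}$ is smooth for $\tau\neq0$ by hypothesis, and for $\tau=0$ because the $a_{i}$ are distinct. The curve is smooth at infinity because $Q_{n}(\mu,-\tau^{2})$ has distinct linear factors. So $x\in\fso(n)_{\Omega}$. Finally, $R_{P}$ is the part of $Q=0$ with $u\leq u_{0}$, and the part with $u\geq u_{0}$ consists of $n$ disjoint graphs over that half-line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:occur}]
(a) Let $x_{0}=\sum(E_{ij}-E_{ji})$, summed over the given pairs $i<j$. Then $P_{x_{0}}$ is the product of the factors $(\mu-a_{i})(\mu-a_{j})+\tau^{2}$, and of $\mu-a_{l}$ for the unpaired index $l$ if $n$ is odd. Its real zero set consists of disjoint circles and at most one line disjoint from them. This is a smooth real projective curve transverse to $\tau=0$. So every $x\in\fso(n)_{\Omega}$ near $x_{0}$ has the same pairing.

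(b) The curve $\Gamma_{P}/\sigma$ has genus
$$
g=\binom{n-1}{2}-d=\lfloor(n-2)^{2}/4\rfloor .
$$
The ovals of $R_{P}$ give distinct components of its real locus, and none of them contains the image of $p_{1}$. Harnack's inequality gives $k(x)\leq g$.

The polygon with vertices $(0,0)$, $(n,0)$, $(n-2m,m)$ and $(0,m)$ has $g$ interior lattice points. Every lattice polygon is the Newton polygon of a smooth Harnack curve \cite[Appendix]{Mi}. Such a curve has one compact oval for each interior lattice point, and its edge polynomials have only simple real roots. We obtain $Q\in\mathcal{Q}_{n}$ with $g$ ovals. After adding a small linear function, we may assume that $Q$ is a Morse function on $\R^{2}$ with distinct critical values.

Now consider the curves $Q=c$ for $c\geq0$. For all but finitely many $c$ we have $Q-c\in\mathcal{Q}_{n}$. For $c$ in a bounded interval, the curves consist of $n$ rays outside a fixed compact set. So the number of ovals changes only at critical values, and then by at most one. Choose a disc that contains all critical points and meets an unbounded component of $Q=0$. For large $c$, the curve $Q=c$ misses this disc. An oval of it would surround a critical point, hence the whole disc, and so would meet $Q=0$. Thus there are no ovals for large $c$. Every number of ovals from $0$ to $g$ therefore occurs in $\mathcal{Q}_{n}$, and Proposition \ref{p:universal} realizes it as $k(x)$.

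The last assertion follows from Theorem \ref{thm:generic}(a), since $m+g=d$ for odd $n$ and $m+g-1=d$ for even $n$.
\end{proof}

\begin{rem}
Conversely, if $x\in\fso(n)_{\Omega}$, then $P_{x}(\mu,\tau)=Q(\mu,-\tau^{2})$ for some $Q\in\mathcal{Q}_{n}$. So listing the curves $R_{P}$ of all rigid bodies in $\R^{n}$ is the same as listing the real curves in $\mathcal{Q}_{n}$, which is a case of the first part of Hilbert's sixteenth problem. In Proposition \ref{p:universal} the body depends on $Q$. We have not determined which values of $k$ occur for one fixed $a$.
\end{rem}

\end{document}
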